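\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\Delta}
\newcommand{\bD}{\overline\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[Discs at complex points of positive index]{Analytic discs at complex points\\ of positive index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

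A classical theorem of {\sc Bishop} \cite{B65} attaches a family of small analytic discs to a real surface $S\subset\C^2$ near each elliptic complex point. Near a hyperbolic point there are no such discs, because $S$ is locally polynomially convex there by a theorem of {\sc Forstneri\v c--Stout} \cite{FS91}. The two kinds of points are told apart by their index, which is $+1$ for the first and $-1$ for the second. The index is defined at every isolated complex point (see \cite{F92}). One is thus led to ask whether a positive index suffices to produce discs at complex points of higher order.

We call $p\in S$ a {\em nonparabolic complex point of order $k\ge2$} if, in some local holomorphic coordinates $(z,w)$ vanishing at $p$, the surface is given by
\begin{equation}\label{S}
w=P(z)+R(z),\qquad P(z)=\sum_{j=0}^k a_jz^{k-j}\bar z^j,\quad R(z)=O(|z|^{k+1}),
\end{equation}
where $\partial P/\partial\bar z\ne0$ for $z\ne0$. The {\em index} $\mu$ of $p$ is the winding number of $\partial P/\partial\bar z$ along the unit circle. For $k=2$ these are the elliptic and the hyperbolic points. An {\em analytic disc attached to $S$} is a continuous map $A\colon\bD\to\C^2$, holomorphic in the unit disc $\D$, with $A(\partial\D)\subset S$.

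For $k\ge3$ the question has been answered under additional hypotheses. {\sc Wiegerinck} \cite{W95} found discs when $\mu>0$ and $\Re(z^{1-\mu}(P+R))$ is strictly subharmonic away from $0$. {\sc Bharali} \cite{Bh12} pointed out that this condition often fails, and showed that the index decides the matter for a class of points with real-valued leading term. {\sc Gorai} \cite{G19} studied a one-parameter family of cubic points and found, for some values of the parameter, discs passing through $p$. Recently {\sc Gorai--Karak--Mondal} \cite{GKM26} treated the corresponding family in higher order, again by means of subharmonicity. Adjunction inequalities (see {\sc Nemirovski} \cite{N99}) obstruct Stein neighborhoods of closed surfaces of positive index, but they do not provide discs. Our main result answers the question for all nonparabolic points:

\begin{Thm}\label{main}
Let $p$ be a nonparabolic complex point of order $k$ and of positive index on a $C^{k+1}$-smooth surface $S\subset\C^2$. Then there are nonconstant analytic discs $A_r$, $0<r<r_0$, attached to $S$ and contained in balls of radius $O(r)$ around $p$, such that one of the following holds:
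\begin{enumerate}
\item[(i)] the boundary of each $A_r$ avoids $p$ and winds once around it;
\item[(ii)] the boundary of each $A_r$ passes through $p$ only at $\tau=1$ and has there a corner of opening $\alpha\pi$, where $0<\alpha<1$ is independent of $r$ and
$$\|A_r(\tau)-p\|=|1-\tau|^{\alpha+o(1)},\qquad \tau\to1.$$
\end{enumerate}
Moreover, the union of these discs has Hausdorff dimension at least $3$ in every neighborhood of $p$.
\end{Thm}

By the maximum principle, $S$ is therefore not locally polynomially convex at $p$. No weaker condition on the order and the index would do:

\begin{Exa}\label{ex1}
The possible indices of a point of order $k$ are $k+1-2j$ with $1\le j\le k$ (see \S\ref{planar}), and they are attained by the surfaces $w=z^{k-j}\bar z^j$. Suppose that $k+1-2j\le0$. Then the polynomial $z^{2j-k}w$ equals $|z|^{2j}$ on the surface. Being real there, it is constant on any attached disc. If the constant is $0$, the boundary of the disc is the origin. Otherwise the $z$-component has no zeros and has constant modulus on the boundary. In both cases the disc is constant.
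\end{Exa}

Nor can alternative (ii) be dispensed with. Thus the direct analogue of Bishop's theorem, with discs encircling $p$, is false:

\begin{Exa}\label{ex2}
Let $P(z)=(z+t\bar z)^k$ with $0<t<1$, so that $\mu=k-1$. Up to a change of coordinates these are the points considered in \cite{G19,GKM26}. If $k$ is even, or if $k$ is odd and $t<\cos(\pi/2k)$, then discs as in (i) exist for every remainder $R$; compare the range $t<\min\{\sin(\pi/k),1/(k-2)\}$ in \cite[Theorem~4.3]{GKM26}. If $k$ is odd, $t>\cos(\pi/2k)$ and $R=0$, then the boundary of {\em every} nonconstant attached disc passes through $p$. Both claims are checked in \S\ref{pass}.
\end{Exa}

The use of discs with a corner is taken from {\sc Zaitsev--Zampieri} \cite{ZZ1,ZZ2}. They attach to a wedge, in directions where smooth discs need not exist, discs whose tangential component is a multiple of $(1-\tau)^\alpha$. They solve Bishop's equation in a space that admits this singularity, and the higher order terms of the manifold do not disturb the behavior at the vertex. Here the same device is applied at a complex point. A surface has no free CR-direction, so neither the sector nor the exponent $\alpha$ can be prescribed, and the main task is to show that a suitable sector exists.

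The proof has two steps. First we associate with $P$ a closed plane curve. By cutting and regluing a branched covering of the sphere, we show that either some loop of this curve bounds a holomorphic disc, or the whole curve bounds a meromorphic disc with a pole of the least conceivable order. This statement was suggested by a theorem of {\sc Evans--Wenk} \cite{EW23} on self-overlapping curves. The surgery is of the kind used by {\sc Titus} \cite{T61} and in the theory of branched projective structures \cite{CDF14}. In the second step we lift the plane disc to a disc attached to the model $w=P(z)$, much as polygons are lifted in Legendrian knot theory \cite{C02,ENS02}, and then correct it for the remainder $R$. The loop may close up tangentially, so we use weighted H\"older spaces in place of the space $\mathcal P^\alpha$ of \cite{ZZ1}. No genericity assumption on $P$ is then needed. We do not treat parabolic points (for order two see {\sc J\"oricke} \cite{J97}), and we do not classify the polynomially convex points of index $\mu\le0$.

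We end this introduction with a global consequence.

\begin{Cor}\label{sphere}
Let $S\subset\C^2$ be a $C^\infty$-smooth embedded $2$-sphere all of whose complex points are nonparabolic, of arbitrary orders. Then there is a point $p\in S$ every neighborhood of which contains nonconstant analytic discs attached to $S$.
\end{Cor}

\section{A planar form of the index condition}\label{planar}

With $P$ as in \eqref{S}, put
$$q(v):=\sum_{j=0}^k a_jv^j,\qquad c(\theta):=q(e^{-2i\theta}).$$
Then $P(z)=z^kq(\bar z/z)$, and the model surface $S_0:=\{w=P(z)\}$ is given for $z\ne0$ by
\begin{equation}\label{model}
w/z^k=c(\arg z).
\end{equation}
The function $c$ is entire and $\pi$-periodic. Note that $v=e^{-2i\theta}$ runs clockwise as $\theta$ increases.

\begin{Lem}\label{index}
The point $p$ is nonparabolic if and only if $q'\ne0$ on $\partial\D$, that is, $c'\ne0$ on $\R$. In this case $\mu=k-1-2m$, where $m$ is the number of zeros of $q'$ in $\D$. In particular, $\mu>0$ if and only if $m+1\le k/2$.
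\end{Lem}

\begin{proof}
We have $\partial P/\partial\bar z=z^{k-1}q'(\bar z/z)$, and $\bar z/z$ has winding number $-2$ along the unit circle. Apply the argument principle.
\end{proof}

From now on $p$ is nonparabolic. We write $\HH$ for the upper half-plane. The two alternatives of Theorem~\ref{main} will come from the following two objects.

\begin{Def}\label{defs}
A {\em lobe} of $q$ is a holomorphic function $G$ on $\HH$, continuous and finite on $\overline\HH\cup\{\infty\}$, such that
$$G(x)=c(\vartheta(x)),\qquad x\in\R,$$
for an increasing homeomorphism $\vartheta\colon\R\to(\theta_1,\theta_2)$ with $0<\theta_2-\theta_1<\pi$.

A {\em completion of $q$ of degree $N$} is a pair $(Q,\phi)$, where $Q$ is a polynomial of degree $N$, the map $\phi\colon\bD\to\C$ is continuous, injective and holomorphic in $\D$, and $q=Q\circ\phi$.
\end{Def}

For instance, an arc of $c$ of parameter length less than $\pi$ that is a positively oriented Jordan curve gives a lobe by the Riemann mapping theorem. The pair $(q,\mathrm{id})$ is a completion. In any completion, $Q$ has exactly $m$ critical points in $\phi(\D)$, counted with multiplicity, and hence $N\ge m+1$.

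The next lemma explains why corners have to appear.

\begin{Lem}\label{valence}
If $q$ takes some value more than $k/2$ times in $\D$, then the boundary of every nonconstant disc attached to $S_0$ contains the origin.
\end{Lem}

\begin{proof}
After a small change of the value, we have $u\notin c(\R)$ that is taken $n>k/2$ times. Let $(z(\tau),w(\tau))$ be an attached disc whose boundary avoids the origin, and let $\nu\ge0$ be the number of zeros of $z(\tau)$. On the boundary, $w-uz^k=z^k(q(\bar z/z)-u)$ has winding number $\nu(k-2n)$. This must be nonnegative, so $\nu=0$.

Now $w/z^k$ is holomorphic, and its boundary curve $c(\arg z)$ has winding number $0$ around each point outside $c(\R)$. Its image therefore lies in $c(\R)$, so it is constant. As $c$ has discrete fibers, $\arg z$ is constant on $\partial\D$. Hence $z$ and $w$ are constant.
\end{proof}

\section{Preliminaries}\label{prelim}

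Put $\ang\zeta:=1+|\zeta|$. The letter $C$ denotes constants that may change from line to line. A {\em weight of order $\beta$} is a positive $C^1$ function $\omega$ on $[0,\infty)$ with $\rho\,\omega'(\rho)/\omega(\rho)\to\beta$ as $\rho\to\infty$. The Banach space $\Lambda_\omega$ consists of the functions $g\colon\R\to\C$ for which
$$|g(x)|\le M\omega(|x|),\qquad
|g(x)-g(y)|\le M\omega(|x|)\Big(\frac{|x-y|}{\ang x}\Big)^{1/2}
\ \text{ if } |x-y|\le\frac{\ang x}2 .$$
The least such $M$ is the norm of $g$. We write $\Lambda_1$ when $\omega\equiv1$. Multiplication is continuous from $\Lambda_\omega\times\Lambda_{\omega_1}$ to $\Lambda_{\omega\omega_1}$. A $C^1$ function with $|g|+\ang x|g'|\le C\omega(|x|)$ belongs to $\Lambda_\omega$.

We shall use Privalov's theorem: the Cauchy integral of a $C^{1/2}$ function on the circle, or of a $C^{1/2}$ function supported in a fixed interval of $\R$, is $C^{1/2}$ up to the boundary, with the corresponding norm estimate. Here is a weighted version.

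\begin{Lem}\label{schwarz}
Let $\omega$ be a weight of order $\beta\in(-1,1)\setminus\{0\}$. To each real $g\in\Lambda_\omega$ one can assign linearly a function $V$, holomorphic in $\HH$ and continuous on $\overline\HH$, such that $\Im V=g$ on $\R$ and
$$\|V|_\R\|_{\Lambda_\omega}\le C\|g\|_{\Lambda_\omega},\qquad
|V(\zeta)|\le C\|g\|_{\Lambda_\omega}\,\omega(|\zeta|),\quad \zeta\in\overline\HH .$$
\end{Lem}

\begin{proof}
Let $\chi=0$ if $\beta<0$ and $\chi=1$ if $\beta>0$, and set
$$V(\zeta):=\frac1\pi\int_\R\Big(\frac1{t-\zeta}-\frac{\chi t}{1+t^2}\Big)g(t)\,dt .$$
Then $\Im V$ is the Poisson integral of $g$. Assume $\|g\|\le1$, fix $\rho\ge1$, and let $\rho/2\le\ang\zeta\le2\rho$. Using cut-off functions with derivatives $O(1/\rho)$, split $g$ into three parts, supported where $\ang t\le\rho/4$, where $\rho/8\le\ang t\le8\rho$, and where $\ang t\ge4\rho$.

For the middle part, rescale by $\rho$ and apply Privalov's theorem. This bounds its contribution to $V$ by $C\omega(\rho)$ in the rescaled $C^{1/2}$ norm. The contribution of the other two parts to $|V|+\rho|V'|$ is at most a constant times
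$$\frac1\rho\int_0^\rho\omega\,dt+\chi\int_0^\rho\frac{\omega}{\ang t}\,dt
+(1-\chi)\int_\rho^\infty\frac\omega t\,dt+\rho\int_\rho^\infty\frac{\omega}{t^2}\,dt .$$
Each term is $O(\omega(\rho))$ by the assumption on $\beta$ and the choice of $\chi$.
\end{proof}

\begin{Lem}\label{arg}
Let $\varphi\in C^\infty(\R)$ be real, with finite limits at $\pm\infty$, and suppose that $x\varphi'(x)$ and $x^2\varphi''(x)$ tend to $0$ as $|x|\to\infty$. Put $\kappa:=(\varphi(+\infty)-\varphi(-\infty))/\pi$. Then there is a holomorphic function $H$ on $\HH$, of class $C^1$ on $\overline\HH$, with $\Im H=\varphi$ on $\R$ and
$$\zeta H'(\zeta)\to-\kappa\quad\text{as }\zeta\to\infty\text{ in }\overline\HH .$$
In particular, $|e^{H(\zeta)}|=|\zeta|^{-\kappa+o(1)}$.
\end{Lem}

\begin{proof}
Choose $H$ so that $\Im H$ is the Poisson integral of $\varphi$. As $\rho\to\infty$, the functions $\Im H(\rho\zeta)$ stay bounded, and their boundary values converge in $C^2_{\rm loc}(\R\setminus\{0\})$ to those of $\varphi(+\infty)-\kappa\arg\zeta$. By the Poisson formula they converge to this function locally uniformly on $\overline\HH\setminus\{0\}$. By Schauder estimates the convergence holds in $C^1$ on $\overline\HH\cap\{1/2\le|\zeta|\le2\}$. Hence $\rho H'(\rho\zeta)\to-\kappa/\zeta$ uniformly there.
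\end{proof}

\section{Producing lobes by moving critical points}\label{lobes}

The first step in the proof of Theorem~\ref{main} is a statement in one variable.

\begin{Thm}\label{dich}
Let $q$ be a polynomial whose derivative has no zeros on $\partial\D$ and $m$ zeros in $\D$. Then $q$ has a lobe or a completion of degree $m+1$.
\end{Thm}

Choose $v_0\in\partial\D$ at which $\Re q$ attains its maximum over $\bD$. The ray $L:=q(v_0)+[0,+\infty]$ meets $q(\bD)$ only in its initial point. The sets $q(\partial\D)$ and $L$ are semialgebraic. By the triangulation theorem \cite[Theorem~9.2.1]{BCR}, the Riemann sphere has a finite triangulation $\cT$ in which both are unions of edges, and in which $q(v_0)$, $\infty$ and the critical values of $q$ are vertices. We fix $\cT$.

Call a completion $(Q,\phi)$ {\em tiled} if all critical values of $Q$ are vertices of $\cT$. For example, $(q,\mathrm{id})$ is tiled. For a tiled completion, the preimage of $\cT$ divides the source sphere into triangles, each of which $Q$ maps homeomorphically onto a triangle of $\cT$. The Jordan curve $\phi(\partial\D)$ lies over edges of $\cT$, so $\phi(\bD)$ is a union of triangles. We identify $\bD$ with $\phi(\bD)$. Its subdivision is the preimage of $\cT$ under $q$, and so does not depend on the completion.

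Conversely, suppose that a sphere is glued from finitely many copies of triangles of $\cT$, where each edge is glued to a copy of the same edge belonging to a triangle on the other side of it. The sphere is then a branched covering of the Riemann sphere, with branch points among the vertices. Assume that only one point lies over $\infty$, and that $\bD$ with its subdivision is embedded in the sphere so that the covering restricts to $q$. Pull back the complex structure and uniformize, sending the point over $\infty$ to $\infty$. The covering becomes a polynomial, and we obtain a tiled completion.

The following lemma moves a critical point along one edge.

\begin{Lem}\label{move}
Suppose that $q$ has no lobe, and let $(Q,\phi)$ be a tiled completion of the least possible degree $N$. Let $e_1\ne e_2$ be edges issuing from a vertex $x\ne\infty$ that have the same image $e$, and let $y_1,y_2$ be their other endpoints. Assume that $e_2\not\subset\bD$, and that either $e_1\not\subset\bD$ or $e_1\subset\partial\D$. Then:
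\begin{enumerate}
\item[(i)] $e$ does not end at $\infty$;
\item[(ii)] there is a tiled completion of degree $N$ with a critical point $y\notin\D$ lying over $Q(y_1)$; if $y_1\in\partial\D$, then $y$ is this same point of $\partial\D$.
\end{enumerate}
\end{Lem}

\begin{proof}
Orient $e_1$ and $e_2$ away from $x$. Neither of them meets the open disc $\D$, and $e_2$ meets $\bD$ at most in its endpoints. Cut the sphere along both edges. Glue the left bank of $e_1$ to the right bank of $e_2$, and the left bank of $e_2$ to the right bank of $e_1$, matching points with the same image under $Q$. The triangles of $\bD$ remain glued to each other as before.

Suppose first that $y_1=y_2$. Then $e_1\cup e_2$ is a Jordan curve. The surgery zips up each of the two discs bounded by it, and yields two spheres. Both are branched coverings of the Riemann sphere, and their degrees add up to $N$. Each of them has a point over $\infty$, while $Q$ has only one pole. So this pole lies on the Jordan curve, that is, $y_1=y_2=\infty$, and each new sphere has exactly one point over $\infty$. In particular $e_1\not\subset\bD$, so the Jordan curve meets $\bD$ at most in $x$. Thus $\bD$ is embedded in one of the two spheres. This gives a tiled completion of degree less than $N$, which is impossible.

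Hence $y_1\ne y_2$. Since $Q$ has only one pole, (i) follows. Now $e_1\cup e_2$ is a simple arc. Cutting along it gives a disc with four boundary edges, and the new gluing folds this disc into a sphere again. The vertex $x$ is split in two, and $y_1,y_2$ merge into one vertex $y$. The local degree at $y$ is the sum of the former local degrees at $y_1$ and $y_2$, so it is at least $2$. The new covering has degree $N$ and a single point over $\infty$, and we regard it as a polynomial $Q_1$.

The natural map of $\bD$ to the new sphere is continuous, and the only two points it can identify are $y_1$ and $y_2$. If these do not both lie on $\partial\D$, we have obtained the completion required in (ii).

Suppose finally that $y_1,y_2\in\partial\D$. The two arcs of $\partial\D$ between them become two Jordan curves that meet only at $y$. Their union has three complementary components: one is bounded by both curves, and the other two are Jordan domains bounded by one curve each. The first component is the image of $\D$. At least one of the two Jordan domains does not contain the pole; call it $W$. Since $W$ lies on the side of its boundary arc opposite to $\D$, the positive orientation of $\partial W$ corresponds to $v$ running clockwise, that is, to increasing $\theta$. The arc is a proper part of $\partial\D$, so $\theta$ increases along it by less than $\pi$. By Carath\'eodory's theorem, a conformal map $\HH\to W$ extends to a homeomorphism of the closures, and we may assume that it sends $\infty$ to $y$. Its composition with $Q_1$ is a lobe, contrary to the hypothesis.
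\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{dich}}]
Assume that there is no lobe and that the least degree $N$ of a tiled completion exceeds $m+1$. A polynomial of degree $N$ has $N-1$ finite critical points, and only $m$ of them lie in $\D$. So a tiled completion of degree $N$ has a finite critical point $x\notin\D$. At a critical point, every edge of $\cT$ issuing from the critical value has at least two lifts. We move $x$ in three stages, changing the completion at each step.

If $x\notin\bD$, no edge issuing from $x$ lies in $\bD$. Choose a path of edges of $\cT$ from $Q(x)$ to $\infty$. Apply Lemma~\ref{move} to its successive edges for as long as the critical point stays outside $\bD$. By part (i) of the lemma the process cannot run to the end of the path. Hence the critical point arrives at $\partial\D$.

Next let $x\in\partial\D$, and let $e_1$ be the edge of $\partial\D$ that leaves $x$ counterclockwise. Its image has a second lift $e_2$ issuing from $x$. As $q$ is injective near $x$, we have $e_2\not\subset\bD$. Lemma~\ref{move} moves the critical point to the next vertex of $\partial\D$. After finitely many such steps it reaches $v_0$.

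Finally, no edge lying over $L$ is contained in $\bD$. So Lemma~\ref{move} applies to all the successive edges of $L$. The last of them ends at $\infty$, which contradicts part (i).
\end{proof}

\section{Nonsmooth discs attached to the model}\label{lift}

In this section we assume one of the following:
\begin{enumerate}
\item[(a)] $q$ has a lobe;
\item[(b)] $q$ has a completion of degree $N\le k/2$.
\end{enumerate}
We put $D:=\HH$ in case (a) and $D:=\D$ in case (b). In each case we construct functions $G,Z$ on $D$ and a real function $\vartheta$ on $\partial D$ (defined modulo $2\pi$ in case (b)) with
\begin{equation}\label{bdry}
G=c(\vartheta),\qquad \arg Z=\vartheta\qquad\text{on }\partial D,
\end{equation}
such that $Z$ and $GZ^k$ are holomorphic. By \eqref{model}, $(Z,GZ^k)$ is then a disc attached to $S_0$. We then solve the linearized boundary problem along this disc.

\begin{Lem}\label{reg}
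Let $G,\vartheta$ be as in the definition of a lobe. Then $\vartheta$ is real-analytic, $G$ extends holomorphically across $\R$, and
$$\zeta G'(\zeta)\to0,\qquad x\vartheta'(x)\to0,\qquad x^2\vartheta''(x)\to0$$
as $\zeta\to\infty$ in $\overline\HH$ and $|x|\to\infty$ in $\R$.
\end{Lem}

\begin{proof}
Since $c'\ne0$ on $\R$, the entire function $c$ has a holomorphic local inverse $\gamma$ at each real point. Near $x_0\in\R$, with $\gamma$ taken at $\vartheta(x_0)$, the function $\gamma\circ G$ has the real boundary values $\vartheta$. The Schwarz reflection principle gives the first two claims.

We have $G(\infty)=c(\theta_1)=c(\theta_2)$. Let $\gamma_j$ be the local inverse at $\theta_j$. The function $f_j:=\gamma_j\circ G-\theta_j$ is holomorphic for large $\zeta\in\HH$ and tends to $0$ at infinity. For large $|x|$ it equals $\vartheta-\theta_j$ on the negative half-axis if $j=1$, and on the positive one if $j=2$. Reflect $f_j$ across this half-axis and apply the Cauchy estimates on the discs of center $\zeta$ and radius $|\zeta|/2$. We get $\zeta f_j'\to0$ and $\zeta^2f_j''\to0$ in the closed quadrant adjacent to the half-axis. The remaining claims follow.
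\end{proof}

In case (a), put $\alpha:=(\theta_2-\theta_1)/\pi\in(0,1)$. Lemma~\ref{arg}, applied to $\vartheta$, gives $Z=e^h$ satisfying \eqref{bdry} and
\begin{equation}\label{Z}
|Z(\zeta)|=|\zeta|^{-\alpha+o(1)},\qquad |h'(\zeta)|\le C/\ang\zeta .
\end{equation}
In the variable $\tau\in\D$ given by $\zeta=i(1+\tau)/(1-\tau)$, the function $Z$ thus plays the role of $(1-\tau)^\alpha$ in \cite{ZZ1}. We let $\B:=\Lambda_\omega$ with $\omega(\rho):=\ang\rho^{-\eps}$, where $\eps\in(0,\alpha)$ will be fixed below.

In case (b), let $\Psi$ map $\D$ conformally onto the complement of $\phi(\bD)$ in the Riemann sphere, with $\Psi(0)=\infty$, and put $G(\tau):=Q(\Psi(\tau^2))$. The only pole of $G$ is at $0$, and its order is $2N\le k$. By Carath\'eodory's theorem, $G(e^{it})=c(\vartheta(t))$ with $\vartheta$ continuous and increasing, and $\vartheta(t+2\pi)=\vartheta(t)+2\pi$. As in Lemma~\ref{reg}, $\vartheta$ is real-analytic. Put $Z:=\tau e^{h_0}$, where $h_0$ is holomorphic with $\Im h_0(e^{it})=\vartheta(t)-t$. Then \eqref{bdry} holds. We write $h:=\log Z$, which is defined modulo $2\pi i$ off the origin, and let $\B:=C^{1/2}(\partial\D)$.

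\begin{Pro}\label{linear}
For a suitable $\eps$ in case {\rm(a)}, and always in case {\rm(b)}, there are bounded real-linear operators $\mathcal U,\mathcal S\colon\B\to\B$ such that
\begin{equation}\label{lin}
\mathcal Ug-c'(\vartheta)\Im\mathcal Sg=g,\qquad g\in\B .
\end{equation}
The functions $\mathcal Sg$ and $\mathcal Ug$ are continuous boundary values of holomorphic functions on $D$, except that in case {\rm(b)} $\mathcal Ug$ may have a pole of order at most $k$ at $0$. The extensions of $\mathcal Sg$ and $\mathcal Ug$ are $O(\|g\|\ang\zeta^{-\eps})$ in case {\rm(a)}. Those of $\mathcal Sg$ and $\tau^k\mathcal Ug$ are $O(\|g\|)$ in case {\rm(b)}.
\end{Pro}

\begin{proof}
Write $a:=c'(\vartheta)$. We first find a function $E$ on $D$ such that $b:=E/a$ is positive on $\partial D$.

In case (a), Lemma~\ref{reg} shows that $a,1/a\in\Lambda_1$, and that a continuous branch $\varphi$ of $\arg a$ satisfies the hypotheses of Lemma~\ref{arg}. Let $H$ and $\kappa$ be as in that lemma. On $\R$ we have $G'=a\vartheta'$, so $G'e^{-H}$ is real there and extends to an entire function. By Lemmas~\ref{arg} and~\ref{reg}, its modulus is at most $|\zeta|^{\kappa-1+o(1)}$. As $G$ is not constant, we conclude that $\kappa\ge1$. Hence there is an integer $j\ge0$ with $\kappa_0:=\kappa-2j\in(-1,1]$. Put
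$$E:=(1+\zeta^2)^je^H,\qquad \omega_E(\rho):=|E(\rho)| .$$
Then $b>0$ on $\R$, and $\zeta E'/E\to-\kappa_0$ at infinity. So $\omega_E$ is a weight of order $-\kappa_0$, and $|E(\zeta)|$ is comparable to $\omega_E(|\zeta|)$ for large $\zeta\in\overline\HH$. It follows that $E\in\Lambda_{\omega_E}$ and $1/b\in\Lambda_{1/\omega_E}$. Fix $\eps\in(0,\alpha)$ with $\kappa_0-\eps\in(-1,1)\setminus\{0\}$. Then Lemma~\ref{schwarz} applies both to $\omega$ and to $\omega/\omega_E$.

In case (b), we have $c'(\theta)=-2ivq'(v)$ with $v=e^{-2i\theta}$, so $a$ has winding number $-2(m+1)$. Hence we may take $E:=\tau^{-2(m+1)}e^H$, where $H$ is holomorphic near $\bD$ and $\Im H=\arg(\tau^{2(m+1)}a)$ on $\partial\D$. The order of the pole is $2(m+1)\le2N\le k$.

Now let $g\in\B$. Use Lemma~\ref{schwarz} in case (a), and the Schwarz integral together with Privalov's theorem in case (b), to find a holomorphic $V$ with
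$$\Im V=b^{-1}\Im(g/a)\quad\text{on }\partial D .$$
Set $\mathcal Ug:=EV$. This belongs to $\B$, and $\Im(\mathcal Ug/a)=b\Im V=\Im(g/a)$. So $(\mathcal Ug-g)/a$ is a real element of $\B$. Let $\mathcal Sg$ be the holomorphic function with this imaginary part, given by the same tools. Then \eqref{lin} holds, and the estimates follow from those for $V$, $E$ and the Schwarz integral.
\end{proof}

\section{Passing from the model to the surface}\label{pass}

We now restore the remainder $R$. The index plays no role in the next statement.

\begin{Pro}\label{perturb}
Let $S$ be a $C^{k+1}$-smooth surface given by \eqref{S} near a nonparabolic complex point. If $q$ has a lobe, then the conclusion of Theorem~{\rm\ref{main}} holds with alternative {\rm(ii)}. If $q$ has a completion of degree at most $k/2$, then it holds with alternative {\rm(i)}.
\end{Pro}

\begin{proof}
We keep the notation of \S\ref{lift} and look for discs of the form
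\begin{equation}\label{ansatz}
z=rZe^{s},\qquad w=(G+U)z^k,
\end{equation}
where $r>0$ is small. Put $F(\sigma):=e^{-k\sigma}R(e^\sigma)$, a $2\pi i$-periodic function defined when $\Re\sigma$ is sufficiently negative. By Taylor's formula, the derivatives of $R$ of order $l\le2$ are $O(|z|^{k+1-l})$. Hence the real derivatives of $F$ satisfy
\begin{equation}\label{F}
|F|+|dF|+|d^2F|\le Ce^{\Re\sigma}.
\end{equation}
By \eqref{model} and \eqref{bdry}, the map \eqref{ansatz} sends $\partial D$ into $S$ if
$$G+U=c(\vartheta+\Im s)+F(\log r+h+s)\quad\text{on }\partial D .$$
This is the equation $U-c'(\vartheta)\Im s=\cN_r(s)$, where
$$\cN_r(s):=c(\vartheta+\Im s)-c(\vartheta)-c'(\vartheta)\Im s+F(\log r+h+s).$$
By Proposition~\ref{linear} it suffices to solve $s=\mathcal S\cN_r(s)$ in $\B$ and to put $U:=\mathcal U\cN_r(s)$.

Let $\|s\|\le\delta\le1$. We claim that
\begin{equation}\label{est}
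\begin{gathered}
\|c'(\vartheta+\Im s)-c'(\vartheta)\|\le C\delta,\\
\|F(\log r+h+s)\|+\|dF(\log r+h+s)\|\le Cr ,
\end{gathered}
\end{equation}
all norms being taken in $\B$. The function in the first line is
$$\Im s\int_0^1c''(\vartheta+\lambda\Im s)\,d\lambda .$$
The integral is bounded in $\Lambda_1$ in case (a), by Lemma~\ref{reg}, and in $C^{1/2}$ in case (b). This gives the first estimate. The second follows from \eqref{F} and the mean value theorem. In case (a) one uses here that, by \eqref{Z} and the choice $\eps<\alpha$, we have $e^{\Re h}\le C\ang x^{-\eps}$ and $|h'|\le C/\ang x$ on $\R$. It is at this point that the vanishing of the model disc at its corner makes the remainder harmless.

Multiplication is continuous in $\B$. Integrating the derivative of $\cN_r$ along a segment and using \eqref{est}, we obtain, for $\|s\|,\|\tilde s\|\le\delta$,
$$\|\cN_r(0)\|\le Cr,\qquad \|\cN_r(s)-\cN_r(\tilde s)\|\le C(\delta+r)\|s-\tilde s\| .$$
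Take $\delta=C_1r$ with $C_1$ large and fixed. For small $r$, the map $\mathcal S\cN_r$ is a contraction of the closed ball of radius $\delta$ in $\B$. We get solutions $s_r,U_r$ of norm $O(r)$. By \eqref{est}, the derivative of $\cN_r(s)$ with respect to $\log r$ is $O(r)$. Therefore
\begin{equation}\label{lip}
\|\cN_r(s_r)-\cN_{\tilde r}(s_{\tilde r})\|\le C\max(r,\tilde r)\,|\log r-\log\tilde r| .
\end{equation}

Let $A_r$ be the map \eqref{ansatz} with $s=s_r$ and $U=U_r$. It is nonconstant and of size $O(r)$. In case (b), it is holomorphic because the pole of $G+U_r$ is cancelled by the zero of $z^k$. On $\partial\D$ the component $z$ has no zeros and has winding number $1$, so (i) holds. In case (a), $s_r$ and $U_r$ tend to $0$ at infinity. By \eqref{Z}, the disc $A_r$ is continuous at $\infty$ with value $0$, and $\|A_r(\zeta)\|=|\zeta|^{-\alpha+o(1)}$. The component $z$ has no other zeros, and $\arg z$ tends to $\theta_1$ and $\theta_2$ at the two ends of $\R$. In the variable $\tau$ this is (ii).

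It remains to estimate the dimension. Choose a small closed disc $K\subset D$ on which $Z\ne0$ and $G$ is bi-Lipschitz. The map
$$(\log r,\zeta)\mapsto\big(G(\zeta),\ \log r+h(\zeta)\big)$$
is bi-Lipschitz on $\R\times K$. By \eqref{lip}, Proposition~\ref{linear} and the Cauchy estimates, the map $(\log r,\zeta)\mapsto(U_r(\zeta),s_r(\zeta))$ has Lipschitz constant $O(r_1)$ on the set where $r<r_1$ and $\zeta\in K$. For small $r_1$ the sum of the two maps is bi-Lipschitz on this set, so its image has dimension $3$. Composing with the local biholomorphism $(u,\sigma)\mapsto(e^\sigma,ue^{k\sigma})$ gives $A_r(\zeta)$. This proves the last assertion of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Since $\mu>0$, Lemma~\ref{index} gives $m+1\le k/2$. By Theorem~\ref{dich}, the polynomial $q$ has a lobe or a completion of degree $m+1$. In either case Proposition~\ref{perturb} applies.
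\end{proof}

\begin{proof}[Verification of Example~{\rm\ref{ex2}}]
Here $q(v)=(1+tv)^k$ and $m=0$. The values $y=1+tv$, $v\in\bD$, lie in the sector $|\arg y|\le\arcsin t$. Let $N$ be the integer part of $k/2$. The function $\phi(v):=(1+tv)^{k/N}$ is injective on $\bD$ provided that $\arcsin t<\pi N/k$. This holds for all $t<1$ if $k$ is even, and for $t<\cos(\pi/2k)$ if $k$ is odd. Then $q=\phi^N$ is a completion of degree $N$, and Proposition~\ref{perturb} gives the first claim.

Now let $k$ be odd and $t>\cos(\pi/2k)$. The disc $|y-1|<t$ contains the arc $|y|=\sqrt{1-t^2}$, $|\arg y|<\arcsin t$, whose angular length exceeds $\pi(k-1)/k$. This arc contains $(k+1)/2$ points with the same $k$th power. The second claim follows from Lemma~\ref{valence}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{sphere}}]
Nonparabolic complex points are isolated, so $S$ has finitely many complex points. For a closed orientable surface embedded in $\C^2$, the sum of their indices equals the Euler characteristic (see \cite{F92}), which is $2$ in our case. Hence some complex point has positive index, and Theorem~\ref{main} applies to it.
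\end{proof}

\end{document}
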